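\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\err}{\mathrm{err}}
\newcommand{\sgn}{\operatorname{sign}}

\title{\textbf{The Exact Elasticity Threshold for Tatonnement\\
in Ongoing Markets of Complementary Goods}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Cheung, Cole and Rastogi~\cite{CCR12} proved that asynchronous tatonnement
converges quickly in Ongoing Fisher Markets of complementary goods when
$\alpha>\gamma/2$. Here $\alpha\le1$ is a lower bound on the price
elasticities and $\gamma\ge1$ is an upper bound on the income elasticities.
We remove the hypothesis on the income elasticities.
\begin{itemize}
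\item Their price update rule converges at a linear rate, with finite
warehouses, whenever $\alpha>1/2$, even if $\gamma=\infty$.
\item The threshold is exact. The linear rate can fail at $\alpha=1/2$, and
convergence itself can fail for every $\alpha<1/2$.
\item For every finite $\gamma$, after a change to the truncation levels in the
rule, the convergence time and the warehouse sizes are logarithmic in the size
of the market. This order is optimal for such rules.
\end{itemize}
For mixtures of substitutes and complements, we obtain linear convergence
without their hypothesis on the Adverse Market Elasticity. We also obtain it
for all nested CES utilities with exponents in $(-\infty,1)$.
\end{abstract}

\section{Introduction}

Under tatonnement~\cite{Walras}, a seller raises its price when demand exceeds
supply and lowers it when demand falls short. Cole and Fleischer~\cite{CF08}
asked whether this works in a market that keeps trading while prices adjust,
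with sellers acting at uncoordinated times and warehouses absorbing the
imbalances. They gave a positive answer for markets of substitutes.

Complements are harder, because an error in one price pushes the other prices
in the opposite direction. Cheung, Cole and Rastogi~\cite{CCR12} handled them
under the condition $2\alpha>\gamma$, which ensures that the worst price always
moves toward its equilibrium value. The condition cannot hold if even one buyer
has income elasticity $2$ for one good. The later work on complements reviewed
in Section~\ref{sec:prior} allows smaller price elasticities, but it concerns
homothetic buyers, whose income elasticities all equal $1$. In this paper we
determine exactly which pairs $(\alpha,\gamma)$ guarantee linear convergence.

\subsection{The Market Problem}

\noindent{\bf The Ongoing Fisher Market}~\cite{CF08,CCR12}~
There are $n$ goods, each with its own seller. Time is continuous and is
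measured in days. We choose units so that every good is supplied at rate $1$.
The buyers receive money at total rate $M$ and spend all of it. At prices $p>0$
they demand good $i$ at rate $x_i(p)$, a positive and continuously
differentiable function of $p$. The spending on good $i$ is $s_i=p_ix_i$, so
$\sum_is_i=M$. Prices $p^*>0$ form an \emph{equilibrium} if $x_i(p^*)=1$ for
all $i$. In that case $\sum_ip_i^*=M$.

Each seller has a warehouse with room for $r$ days of supply and would like it
to be half full. We write $v_i$ for the stock minus this ideal level, so
$dv_i/dt=1-x_i$. The warehouse is within its capacity if $|v_i|\le r/2$, and it
is \emph{safe} if $|v_i|\le r/4$. In the analysis we let $v_i$ range over the
reals and then prove bounds on it.

The updates to $p_i$ cut the time axis $[0,\infty)$ into the \emph{intervals}
of good $i$. Each interval has length at most one day, and there are finitely
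many updates in any bounded period. The schedules are otherwise arbitrary.

\smallskip\noindent{\bf Notation}~
Prices are \emph{$f$-bounded} if $1/f\le p_i/p_i^*\le f$ for all $i$. For
$0<\eta\le1$, the market is \emph{$\eta$-settled} after $T$ days if from then
on the prices are $(1+\eta)$-bounded and $|v_i|\le\eta$ for all $i$. The
\emph{size} of the market is $R=M/\min_ip_i^*$; the same ratio appears in the
bounds of~\cite{CCR12}. We write $t^+=\max\{t,0\}$ and $t^-=\max\{-t,0\}$, and
$p\vee q$ is the coordinatewise maximum.

\subsection{Our Contribution}

We show that the right condition for complementary goods is $\alpha>1/2$,
whatever the value of $\gamma$ (Theorems~\ref{th:main} and~\ref{th:sharp}).
Large income elasticities do have a cost: a price error can grow as it passes
from large goods to small ones. Under the rule of~\cite{CCR12} this can force
the warehouses to have size polynomial in $R$. With different truncation
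levels, $O(\log R)$ days and capacity $O(\log R)$ suffice, and both can be
necessary (Theorems~\ref{th:log} and~\ref{th:size}).

Since the worst price can get worse, our analysis follows the total error
instead. Its starting point is that overpricing by a total of $P$ takes at most
$(1-\alpha)P$ of spending away from the other goods, however unevenly the loss
is spread. This yields a potential that depends on the prices alone and works
at any distance from equilibrium. A second potential accounts for the
warehouses. It uses no property of the demands, so we can reuse it for markets
that contain substitutes (Theorem~\ref{th:mixed}).

\subsection{Roadmap}

Section~\ref{sec:prelim} gives the update rule and the elasticities, and
Section~\ref{sec:results} states the results. Complementary goods are analyzed
in Section~\ref{sec:comp} and mixtures in Section~\ref{sec:mixed}. The lower
bounds are proved in the appendix.

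\section{Preliminaries}\label{sec:prelim}

The rule has parameters $\lambda,\kappa,H>0$ and $C\ge1$. At the end of an
interval of length $\Delta$, over which the average demand for its good was
$\bar x_i$, seller $i$ sets
\begin{equation}\label{eq:rule}
p_i\leftarrow p_i\bigl(1+\lambda\Delta\min\{C,\bar z_i\}\bigr),\qquad
\bar z_i=\bar x_i-1-u_i,\qquad
u_i=\kappa\max\{-H,\min\{H,v_i\}\},
\end{equation}
where $v_i$ is the current excess stock. Let $\delta=\kappa H$, so that
$|u_i|\le\delta$. We always require $\lambda(1+\delta)<1$, which keeps the
prices positive. The \emph{original rule} is the case $C=1$, $H=r/2$. While the
warehouses are within capacity the truncation at $H$ then has no effect, and
this is exactly the rule of~\cite{CCR12}.

\begin{definition}
The goods are \emph{complementary} if $\partial x_i/\partial p_j\le0$ for all
$i\ne j$. We let $\alpha$ be a lower bound on the \emph{price elasticities}
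$-\partial\ln x_i/\partial\ln p_i$. We let $\gamma\in[1,\infty]$ be an upper
bound on the \emph{income elasticities}, that is, on the logarithmic
derivatives of each buyer's demands with respect to its budget.
\end{definition}

Consider a market of complementary goods and let $a=1-\alpha$. Multiplying
$p_i$ by $e^t$, $t\ge0$, multiplies $x_i$ by at most $e^{-\alpha t}$. No other
$s_j$ increases, so $s_i$ is multiplied by a factor between $1$ and $e^{at}$.
Scaling all prices up has the same effect as scaling all budgets down, so for
finite $\gamma$ and $t\ge0$,
\begin{equation}\label{eq:gamma}
p'\le e^tp\quad\Longrightarrow\quad x_i(p')\ge e^{-\gamma t}x_i(p).
\end{equation}
If $\alpha>0$, an equilibrium exists. Indeed, on the cube $[\zeta,M]^n$ we have
$M\ge s_i\ge(\zeta/M)^as_i(M,\dots,M)$, which exceeds $\zeta$ when $\zeta$ is
small. So $p\mapsto s(p)$ has a fixed point by Brouwer's theorem.

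\section{Our Results}\label{sec:results}

\subsection{Markets with Complementary Goods}

Let $\mu=2\alpha-1$, and let $c>0$ be a sufficiently small absolute constant.

\begin{theorem}\label{th:main}
Suppose that the goods are complementary, that $\alpha>1/2$, and that
$\lambda\le c\mu$. Suppose that initially the prices are $f$-bounded and the
warehouses are safe. There are $r_0,\delta_0>0$, depending only on
$\mu,\lambda,f$ and $R$, such that the following holds for the original rule
whenever $r\ge r_0$ and $\kappa r\le\delta_0$. No warehouse ever overflows or
runs out of stock, and the market is $\eta$-settled after
\[
O\Bigl(\frac1\kappa\ln\frac1{\kappa\eta}\Bigr)\text{ days.}
\]
If $\gamma$ is finite, one can take
$r_0,\,1/\delta_0\le(2fR)^{O(\gamma)}\lambda^{-O(1)}$.
\end{theorem}

In particular the equilibrium is unique. For $\gamma=\infty$ our bound on $r_0$
is exponential in $fR/\mu$. The next theorem gives much better bounds for
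finite $\gamma$, with parameters that depend only on the elasticities.

\begin{theorem}\label{th:log}
Suppose that the goods are complementary, $\alpha>1/2$ and $\gamma<\infty$. Set
\[
C=18\gamma,\qquad\lambda=\frac{c\mu}{4C^2},\qquad
H=\frac{\gamma}{c\mu\lambda},\qquad\kappa=\frac{c\mu}{H}.
\]
If initially the prices are $f$-bounded and all $|v_i|\le V$, then
$|v_i|\le V+O\bigl(\gamma^3\mu^{-2}(f^\gamma+\ln R)\bigr)$ at all times, and
the market is $\eta$-settled after
\[
O\Bigl(\frac{\gamma^3}{\mu^3}\ln\frac{2\gamma fR}{\mu\eta}
+\frac{\gamma^2f^\gamma}{\mu^2}+\frac V\mu\Bigr)\text{ days.}
\]
\end{theorem}

\subsubsection{Example Scenario: A Different Exponent for Each Good}

Let each buyer have a utility $\sum_ia_ix_i^{\rho_i}/\rho_i$ with
$-1<\rho_i\le0$, where the term for $\rho_i=0$ is $a_i\ln x_i$. When the
exponents differ, this utility is not homothetic. The buyer demands
$(a_i/\Lambda p_i)^{1/(1-\rho_i)}$ of good $i$, where the multiplier $\Lambda$
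makes the budget balance. For fixed $\Lambda$, the spending on a good is
non-decreasing in its price, so $\Lambda$ is non-decreasing in every price.
Hence the goods are complementary, and we can take
$\alpha=\min1/(1-\rho_i)>1/2$. The income elasticity for good $i$ is
$1/(1-\rho_i)$ divided by the spending-weighted average of these numbers, so we
can take $\gamma=2$. Both theorems apply to all such markets. In contrast, for
two goods with exponents $0$ and $-1/2$ the best bounds are $\alpha=2/3$ and
$\gamma=3/2$, which violate $2\alpha>\gamma$.

\subsection{Markets with Mixtures of Substitutes and Complements}

The theorem for mixtures in~\cite{CCR12} has three hypotheses: a positive
Adverse Market Elasticity, an upper bound on the price elasticities, and a
bound on the spending that a price change moves to or from complements (their
Assumption~1). Condition (i) below is the differential form of the third. It
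suffices on its own.

\begin{theorem}\label{th:mixed}
Suppose that the market has an equilibrium $p^*>0$ and that either
\begin{enumerate}
\item[(i)] for some $a<1/2$, $\sum_{i\ne j}(\partial s_i/\partial p_j)^-\le ax_j$
for all $j$ and $p$; or
\item[(ii)] the quadratic form of the matrix $(\partial x_i/\partial p_j)$ is
negative definite at every $p$.
\end{enumerate}
Then for every $f$ there are parameters $\lambda,\kappa,C,H$ and a number $K$
with the following property. If initially the prices are $f$-bounded and all
$|v_i|\le V$, then $|v_i|\le V+K$ at all times, and the market is
$\eta$-settled after $K(V+\ln(2/\eta))$ days.
\end{theorem}

Here the parameters and $K$ depend on the market, and we give no explicit
bounds on them.

\subsubsection{Example Scenario: All Nested CES Utilities}

Consider a buyer with budget $b$ and a nested CES utility of any depth, with
exponent $\rho_A\in(-\infty,1)$ at node $A$ of its utility tree. Let $s_A$ be
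its spending on the goods below $A$. Change each $\ln p_i$ at rate $\zeta_i$,
and let $\zeta_A$ be the spending-weighted average of these rates below $A$. By
Keller's formulae~\cite{Keller}, the logarithm of its demand for good $i$ falls
at rate $\zeta_{\rm root}+\sum(\zeta_B-\zeta_A)/(1-\rho_A)$, where the sum runs
over the parent--child pairs $(A,B)$ on the path to $i$. Multiplying by
$s_i\zeta_i$ and summing over $i$ gives
\[
b\,\zeta_{\rm root}^2+\sum_{(A,B)}\frac{s_B(\zeta_B-\zeta_A)^2}{1-\rho_A}.
\]
This is positive unless $\zeta$ vanishes on the buyer's goods. Summing over the
buyers shows that (ii) holds, with no restriction on how the exponents are
related to one another.

\subsection{Lower Bounds}

In both lower bounds, all prices are updated together once a day, and the
buyers maximize concave utilities.

\begin{theorem}\label{th:sharp}
There are markets of complementary goods, each with a unique equilibrium, that
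behave as follows for every choice of the parameters in~\eqref{eq:rule}.
\begin{enumerate}
\item[(a)] For any given $\alpha<1/2$, a market with this $\alpha$ and
$\gamma=3$, in which the prices fail to converge to the equilibrium from almost
every initial state $(p,v)$.
\item[(b)] A market with $\alpha=1/2$ and $\gamma=1$ for which there is no $K$
such that, from all initial states near $(p^*,0)$ and for all $\eta$, the
market is $\eta$-settled after $K\ln(2/\eta)$ days.
\end{enumerate}
\end{theorem}

A market of complementary goods satisfies the inequality in (i) with
$a=1-\alpha$. So the constant $1/2$ in Theorem~\ref{th:mixed} is also exact.

\begin{theorem}\label{th:size}
Suppose that $\lambda C\le1/100$ and $\delta\le1/100$. There are markets of
complementary goods with $\alpha=0.99$, $\gamma=22$ and arbitrarily large $R$,
and $f$-bounded initial prices with $f$ depending only on $C$, for which the
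following holds. The market needs $\Omega(\lambda^{-1}\ln R)$ days to become
$1$-settled, and some stock varies by $\Omega(\lambda^{-1}\ln R)$. If $C=1$,
some stock varies by $R^{\Omega(1)}$.
\end{theorem}

Thus, for finite $\gamma$, neither the polynomial dependence on $R$ in
Theorem~\ref{th:main} nor the logarithmic dependence in Theorem~\ref{th:log}
can be avoided in general. We do not claim that the powers of $\mu$ and
$\gamma$ are optimal.

\subsection{Comparison to Prior Work}\label{sec:prior}

The closest work is~\cite{CCR12}. Theorem~\ref{th:main} has the same model and
the same rule, and replaces $\alpha>\gamma/2$ by $\alpha>1/2$. In their smaller
range, the warehouse bound of~\cite{CCR12} is independent of $R$, which ours is
not. Theorem~\ref{th:size} shows that this feature does not extend to the whole
range. We take three ideas from~\cite{CF08,CFR10,CCR12}: following the spending
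that a price change moves between goods, dividing the analysis into two phases,
and tying the change in a stock to the change in its price.

Cheung, Cole and Devanur~\cite{CCD13} interpreted tatonnement as gradient
descent and so analyzed CES and Leontief markets. Synchronous updates without
warehouses have also been analyzed for nested CES
utilities~\cite{ARY14,Che14} and for homothetic utilities with bounded Hicksian
elasticity~\cite{GZG23}. Cheung and Cole treated asynchronous updates for CES
and Leontief utilities~\cite{CC14,CC18}, and they proved convergence with
warehouses for complementary CES utilities~\cite[Theorem~11]{CC14}. In all
these markets the excess demand is the negative gradient of a convex function.
In the markets of Theorems~\ref{th:main} and~\ref{th:log} it need not be a
gradient at all. Theorem~\ref{th:mixed} extends convergence with warehouses to
nested CES utilities, although its step size depends on the market, whereas
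that of~\cite{CC14} is an absolute constant. The Lyapunov argument we use for
case (ii) is classical; see~\cite{ABH59,CCD13}.

\section{The Analysis for Complementary Goods}\label{sec:comp}

Let $\ep=c\mu\le1/100$. We assume that $\lambda C\le\ep$ and $\delta\le\ep$,
and we use an auxiliary parameter $\theta\in[0,\ep]$. Until
Section~\ref{sec:summary}, the constants in $O(\cdot)$ are absolute and do not
depend on $c$. Define
\[
y_i=\ln(p_i/p_i^*),\qquad\ell_i=y_i^-,\qquad g_i=1-e^{-\ell_i},\qquad
d_i=e^{\theta\ell_i}|p_i-p_i^*|.
\]
The total overpricing is $P=\sum_i(p_i-p_i^*)^+$, and the total underpricing is
$N=\sum_ip_i^*g_i$. During an interval of good $i$, we let $u_i$ and $\bar z_i$
denote the values used in the update that ends it. Let
\[
D=\sum_id_i\ge P+N,\qquad Z=\sum_i|s_i-p_i|,\qquad U=\sum_ip_i^*|u_i|.
\]
For each interval $I$ of good $i$ we have the first of the following
inequalities, and at each time we have the second:
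\begin{equation}\label{eq:z}
\int_Ip_i|\bar z_i|\,dt\le\int_I\bigl(|s_i-p_i|+p_i|u_i|\bigr)\,dt,
\qquad\sum_ip_i|u_i|\le U+\delta D.
\end{equation}
When we discuss a single update, primes mark the new values and
$h=\lambda\Delta$. An update lowers $y_i$ by at most $2h$. So the updates in a
period of $\Lambda$ days lower it by a total of at most $2\lambda(\Lambda+1)$.

\subsection{The Potential Function}

\begin{lemma}\label{lem:spend}
Let $\xi_i=\min\{1,s_i(p\vee p^*)/p_i^*\}$. Then
\begin{enumerate}
\item[(a)] $s_i(p)\ge p_i^*\xi_ie^{-a\ell_i}$;
\item[(b)] $\sum_ip_i^*(1-\xi_i)\le aP$;
\item[(c)] if $\gamma<\infty$ and $0<\zeta\le1$, then
$\sum_{i:\,\xi_i\le\zeta/2}p_i^*\le\zeta^{1/\gamma}P$;
\item[(d)] $Z\le3(P+N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lower the prices from $p\vee p^*$ to $p$. Lowering $p_i$ multiplies $s_i$
by at least $e^{-a\ell_i}$, and lowering the other prices cannot reduce it.

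(b) Raise the prices from $p^*$ to $p\vee p^*$ one at a time. When the turn of
$p_j$ comes, only other prices have risen, so $s_j\le p_j^*$. Hence $s_j$ grows
by at most $p_j^*(e^{ay_j^+}-1)\le a(p_j-p_j^*)^+$, and the other goods
together lose the same amount. The losses over all steps total at most $aP$,
and those of good $i$ total at least $p_i^*(1-\xi_i)$.

(c) Let $\tilde p=(\zeta^{1/\gamma}p)\vee p^*$. Then
$\tilde p\le p\vee p^*\le\zeta^{-1/\gamma}\tilde p$, so~\eqref{eq:gamma} gives
$s_i(p\vee p^*)\ge\zeta s_i(\tilde p)$. Every good in the sum therefore has
$s_i(\tilde p)\le p_i^*/2$. The overpricing at $\tilde p$ is at most
$\zeta^{1/\gamma}P$. Apply (b) at $\tilde p$ and use $2a\le1$.

(d) By (a), $p_i^*-s_i\le p_i^*(1-\xi_i)+p_i^*g_i$. So
$\sum_i|s_i-p_i^*|=2\sum_i(p_i^*-s_i)^+\le2aP+2N$, and
$\sum_i|p_i^*-p_i|=P+N$.
\end{proof}

\begin{lemma}\label{lem:apriori}
If the initial prices are $f$-bounded, then $y_i\le\ln(2fR)$ at all times. If
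$\gamma<\infty$, then also $|y_i|\le5\gamma\ln(2fR)$ at all times.
\end{lemma}

\begin{proof}
We have $p_i'\le(1-h(1-\delta))p_i+hM$, so $p_i\le2fM$ by induction. If
$\gamma<\infty$, then~\eqref{eq:gamma} gives $\xi_i\ge(2fR)^{-\gamma}$. When
$\ell_i\ge4\gamma\ln(2fR)$, Lemma~\ref{lem:spend}(a) gives
$x_i\ge\xi_ie^{\ell_i/2}\ge2$, so the next update raises $p_i$.
\end{proof}

Let $\underline p_i=\min\{p_i,p_i^*\}$ and $k_i=(1+e^{-\ell_i})/2=1-g_i/2$. We
define the \emph{shortfall} of good $i$ to be
\[
\sigma_i=\bigl(1-k_is_i/\underline p_i\bigr)^+.
\]

\begin{lemma}\label{lem:short}
If $\theta\gamma\le\ep$ with $\gamma$ finite, or if $\theta\ell_i\le\ep$ for
all $i$, then $\sum_ip_i^*e^{\theta\ell_i}\sigma_i\le(a+O(\ep))P$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:spend}(a), $s_i/\underline p_i\ge\xi_ie^{\ell_i/2}$. As
$k_i\ge e^{-\ell_i/2}$, we get $\sigma_i\le1-\xi_i$. With
Lemma~\ref{lem:spend}(b), this settles the second case, which includes
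$\theta=0$.

For the first case, note that $k_i\ge1/2$, so $\sigma_i>0$ implies
$e^{\ell_i/2}<2/\xi_i$. Thus
\[
e^{\theta\ell_i}\sigma_i\le16^\theta(2\xi_i)^{-2\theta}(1-\xi_i)
\le16^\theta\Bigl[1-\xi_i+\bigl((2\xi_i)^{-2\theta}-1\bigr)^+\Bigr].
\]
Now apply Lemma~\ref{lem:spend}(b), and use part (c) to get
\[
\sum_ip_i^*\bigl((2\xi_i)^{-2\theta}-1\bigr)^+
=\int_1^\infty\sum_{i:\,(2\xi_i)^{-2\theta}>t}p_i^*\,dt
\le P\int_1^\infty t^{-1/(2\theta\gamma)}\,dt=O(\ep)P.\qedhere
\]
\end{proof}

Let $c_1=\frac12-\frac\mu4$, the midpoint of $a$ and $\frac12$. The potential
is $\phi=\sum_i\phi_i$, where
\[
\phi_i=p_i^*\psi(\ell_i)+c_1(p_i-p_i^*),\qquad
\psi(\ell)=\int_0^\ell e^{\theta t}\,\frac{1+e^{-t}}2\,dt.
\]
Since $\ell/2\le\psi(\ell)\le e^{\theta\ell}\min\{\ell,1/\theta\}$ and
$\ell_i/(1+\ell_i)\le g_i\le\ell_i$, we have
\begin{equation}\label{eq:phi}
\tfrac\mu4|p_i-p_i^*|\le\phi_i\le\bigl(1+\min\{\ell_i,1/\theta\}\bigr)d_i,
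\end{equation}
where $1/0=\infty$. Also $\psi(\ell)\le e^\ell$, so $\phi\le fM$ at $f$-bounded
prices.

\begin{lemma}\label{lem:update}
The update that ends an interval $I$ of good $i$ increases $\phi_i$ by at most
$\lambda\int_I\Gamma_i\,dt$, where
\[
\Gamma_i=p_i^*e^{\theta\ell_i}\Bigl[(1+2\lambda)(\sigma_i+|u_i|)
-(1-2\lambda)\frac{g_i}2\Bigr]+c_1\bigl(s_i-p_i+p_i|u_i|\bigr).
\]
\end{lemma}

\begin{proof}
We drop the index $i$ and use bars for averages over $I$. The inequality
$p'-p\le hp\bar z$ accounts for the term with $c_1$.

For the other term, use $\min\{C,\bar z\}\ge\min\{2,\bar x\}-1-|u|$. As
$2\ge1/k$ and $\bar s\ge\underline p(1-\bar\sigma)/k$,
\[
p'\ge p(1-h-h|u|)+h\min\{2p,\bar s\}\ge\underline p\,(1+hG),
\qquad G=\frac{1-\bar\sigma}k-1-|u|.
\]
Here $kG=g/2-\bar\sigma-k|u|$ and $-1-\delta\le G\le g\le\ell$. So
$\ell(t)=\ell-\ln(1+tG)$ is non-negative for $0\le t\le h$, and
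$\ell'\le\ell(h)$. Now
\[
\frac d{dt}\psi(\ell(t))=-G\,\psi'(\ell(t))\,e^{\ell(t)-\ell}.
\]
The function $\ell\mapsto\psi'(\ell)e^\ell$ has logarithmic derivative in
$[0,1+\theta]$, and $|\ell(t)-\ell|\le1.1\lambda$. So the right side equals
$-kGe^{\theta\ell}$ times a factor in $[1-2\lambda,1+2\lambda]$. Integrate from
$0$ to $h$.
\end{proof}

To combine updates made at different times, we fix a time $T$ and a rate
$\nu\in(0,\ep]$, and we define
\[
W(t)=e^{-\nu|t-T|},\qquad\av F=\lambda\int_0^\infty W(t)F(t)\,dt.
\]
Within one interval, $W$ varies by a factor $1+O(\ep)$.

\begin{lemma}\label{lem:price}
Suppose that the initial prices are $f$-bounded, that $D$ is bounded, and that
the hypothesis of Lemma~\ref{lem:short} always holds. Suppose also that
$1+\min\{\ell_i,1/\theta\}\le\ep\lambda/\nu$ for all $i$ before time $T$. Then
$\mu\av D=O\bigl(fMe^{-\nu T}+\av U\bigr)$.
\end{lemma}

\begin{proof}
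We have $\sum_ip_i^*e^{\theta\ell_i}g_i=D-P\ge N$ and $\sum_i(s_i-p_i)=N-P$.
Also $p_i^*e^{\theta\ell_i}|u_i|\le p_i^*|u_i|+\delta d_i$. So
Lemma~\ref{lem:short} gives
\[
\sum_i\Gamma_i\le(a-c_1)P-\bigl(\tfrac12-c_1\bigr)(D-P)+O(\ep)D+2U
=-\Bigl(\frac\mu4-O(\ep)\Bigr)D+2U.
\]
Using Lemma~\ref{lem:spend}(d) as well, we get $\sum_i|\Gamma_i|=O(D+U)$.

Multiply the bound of Lemma~\ref{lem:update} by the value of $W$ at the time of
the update, and sum over all updates. The right sides total at most
$-(\mu/4-O(\ep))\av D+O(\av U)$. For the left sides, sum by parts. Since
$\phi_i\ge0$ and $W$ decreases after $T$, their total is at least
\[
-W(0)\phi(0)-\nu\int_0^TW\phi\,dt\ \ge\ -fMe^{-\nu T}-\ep\av D,
\]
by~\eqref{eq:phi}. The lemma follows when $c$ is small.
\end{proof}

The next lemma turns these averages into bounds at time $T$.

\begin{lemma}\label{lem:point}
Let $T\ge1$ and $A=\av{D+Z+U}/\lambda$. Then $P+N\le4A$ throughout $[T,T+2]$.
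If moreover $H\ge1$ and $A\le\kappa\eta M/(8R)$, then at time $T$ the prices
are $(1+\eta)$-bounded and all $|v_i|\le\eta$.
\end{lemma}

\begin{proof}
We have $\int_{T-1}^{T+2}(D+Z+U)\,dt\le2A$. So $D\le2A$ at some time in
$[T,T+2]$. By~\eqref{eq:z}, the prices move by a total of at most $2A$ in this
period. This proves the first claim. Under the further hypotheses it gives
$|p_i-p_i^*|\le\eta p_i^*/2$ on $[T,T+2]$.

At some time in $[T,T+1]$ we have
$|u_i|\le2A/p_i^*\le\kappa\eta/4<\delta$. Hence $|v_i|\le\eta/4$ at the
following update. Between time $T$ and that update, $v_i$ moves by at most
$\int_T^{T+2}Z/p_i\,dt\le4A/p_i^*\le\eta/2$.
\end{proof}

\subsection{Phase 1}

Phase 1 lasts until the demands are small enough that the truncation at $C$
stops acting. All we use about the warehouses here is that $|u_i|\le\delta$.
The first lemma serves Theorem~\ref{th:main} and the second serves
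Theorem~\ref{th:log}. In both, the initial prices are $f$-bounded.

\begin{lemma}\label{lem:ph1a}
There is a $K\ge\max\{fR,1/\lambda\}$, depending only on $\mu,\lambda,f,R$,
such that if $\delta\le1/K$, then at all times $t$,
\[
|y_i|\le K\qquad\text{and}\qquad|x_i-1|\le K(e^{-t/K}+\delta).
\]
If $\gamma<\infty$, one can take $K\le(2fR)^{O(\gamma)}\lambda^{-O(1)}$.
\end{lemma}

\begin{proof}
Take $\theta=0$. Then $D$ is bounded, by Lemma~\ref{lem:apriori}. Suppose that
$Y\ge1$ and that all $\ell_i\le Y$ before time $T$. Put $\nu=\ep\lambda/(2Y)$.
Then $\av U\le4\delta MY/\ep$, and Lemma~\ref{lem:price} gives
\begin{equation}\label{eq:ph1}
\av{D+U}=O(M/\mu)\bigl(fe^{-\nu T}+\delta Y/\ep\bigr).
\end{equation}

We need a $Y$ that works for all $T$. For finite $\gamma$,
Lemma~\ref{lem:apriori} provides $Y=5\gamma\ln(2fR)$. In general, let
$Y=c_2fR/\mu$ for a large absolute constant $c_2$, and suppose that
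$\delta\le\ep/Y$. Suppose that $T$ is the first time at which some $\ell_i$
exceeds $Y$. Initially $\ell_i\le Y/4$. By the bound on how fast prices fall,
$T\ge Y/(4\lambda)$, and $\ell_i\ge1$ during the $Y/(4\lambda)$ days before
$T$. On these days $W\ge1/2$ and $D\ge p_i^*/2$. So
$\av D\ge YM/(16R)=c_2fM/(16\mu)$, which contradicts~\eqref{eq:ph1}.

Thus $\ell_i\le Y$ always, and~\eqref{eq:ph1} holds for every $T$. By
Lemmas~\ref{lem:point} and~\ref{lem:spend}(d), at each time $T\ge1$,
\[
|x_i-1|\le\frac Z{p_i}
=O\Bigl(\frac{Re^Y}{\lambda\mu}\Bigr)\bigl(fe^{-\nu T}+\delta Y/\ep\bigr).
\]
Before time $1$ we use $x_i\le M/p_i\le Re^Y$. As $\lambda\le\ep\le\mu$, a
suitable $K=(2fRe^Y/\lambda)^{O(1)}$ meets all the requirements.
\end{proof}

\begin{lemma}\label{lem:ph1b}
If $C=18\gamma<\infty$, then $x_i\le\max\{C,2f^\gamma e^{-\gamma\lambda t}\}$
at all times $t$.
\end{lemma}

\begin{proof}
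Suppose that $x_i>C/2$ at time $t$. Let $t_0$ be the earliest time such that
$x_i>C/2$ throughout $[t_0,t]$, and let $\Lambda=t-t_0$. Let $\hat p$ be the
prices just before $t_0$, or the initial prices if $t_0=0$. In the first case
$x_i(\hat p)\le C/2$, and in the second $x_i(\hat p)\le f^\gamma$.

The downward updates in $[t_0,t]$ lower each $y_j$ by at most
$2\lambda(\Lambda+1)$. The intervals of good $i$ contained in $[t_0,t]$ have
total length at least $\Lambda-2$. Each of them has $\bar z_i\ge7\gamma$, so
its update raises $y_i$ by at least $6\gamma h$. By~\eqref{eq:gamma} and
$\alpha\ge1/2$, the demand at time $t$ is at most
\[
x_i(\hat p)\exp\bigl(2\gamma\lambda(\Lambda+1)-3\gamma\lambda(\Lambda-2)\bigr)
\le2x_i(\hat p)e^{-\gamma\lambda\Lambda}.\qedhere
\]
\end{proof}

\subsection{Phase 2}

\begin{definition}\label{def:ph2}
\emph{Phase 2 starts by time $T_1$} if $|\bar z_i|\le C$ and
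$\lambda\bar z_i^2\le\delta/4$ for every interval that begins at or after
$T_1$.
\end{definition}

In this subsection and the next, we suppose that Phase 2 starts by time $T_1$,
that $|y_i|\le Y$ at all times, and that $|v_i|\le V_1$ up to time $T_1+1$. We
set
\[
\theta=\frac1{\lambda H},\qquad\nu=\frac\kappa{32},
\]
and we suppose that $\theta\le\ep$. Note that $\kappa=\lambda\theta\delta$.

Excess demand raises a price and depletes the stock. In the quantity
$m=y_i+\lambda v_i$, evaluated at the updates of good $i$, these two effects
cancel. Indeed, in Phase 2 we have $y_i'-y_i=\ln(1+h\bar z_i)$ and
$\lambda(v_i'-v_i)=-h(\bar z_i+u_i)$, so
\begin{equation}\label{eq:m}
m'=m-h(u_i+\err_i),\qquad0\le\err_i\le\lambda\bar z_i^2\le\delta/4.
\end{equation}

\begin{lemma}\label{lem:stock}
$\av U\le O(\ep)\av{D+Z}
+O(M/\kappa)\exp\bigl(\theta Y+V_1/H-\nu(T-T_1)\bigr)$.
\end{lemma}

\begin{proof}
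Define
\[
Q(m)=\delta\min\{1,\theta|m|\},\qquad B(m)=e^{\theta|m|/2}Q(m),\qquad
\Psi(m)=\int_0^{|m|}e^{\theta t/2}\,dt.
\]
The function $\Psi$ is convex, and
$\Psi(m)\le e^{\theta|m|/2}\min\{|m|,2/\theta\}\le(2\lambda/\kappa)B(m)$.
Consider an interval of Phase 2, and drop the index $i$. The value $u$ has the
sign of $m'-y'$, and $|u|=Q(m'-y')$. Let
\[
E=e^{\theta|y'|}Q(y')+\lambda\bar z^2.
\]

\noindent{\bf Step 1:} We show that
\begin{equation}\label{eq:Psi}
\Psi(m')-\Psi(m)\le h\bigl(-\tfrac14B(m')+4E\bigr),\qquad|u|\le B(m')+E.
\end{equation}
The second inequality holds because $Q$ is subadditive. For the first,
convexity and~\eqref{eq:m} give
\[
\Psi(m')-\Psi(m)\le-h\,e^{\theta|m'|/2}\sgn(m')(u+\err).
\]
If $|m'|\ge2|y'|$, then $\sgn(m')u\ge Q(m')/2$. Otherwise $|u|\le3Q(y')$,
$Q(m')\le2Q(y')$ and $e^{\theta|m'|/2}\le e^{\theta|y'|}$. In both cases
\[
-e^{\theta|m'|/2}\sgn(m')u\le-\tfrac12B(m')+4e^{\theta|y'|}Q(y').
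\]
The term $e^{\theta|m'|/2}\err$ is at most $2\lambda\bar z^2$ if
$\theta|m'|\le1$, and at most $B(m')/4$ otherwise. This proves~\eqref{eq:Psi}.

\smallskip\noindent{\bf Step 2:} We show that $p^*E=O(\ep)(d+p|\bar z|)$. Note
that $|y'-y|\le2\lambda|\bar z|\le2\ep$. If $|y|\ge1$, then
$E=O(\delta)e^{\theta|y|}$ and $p^*e^{\theta|y|}=O(d)$. If $|y|<1$, then
$E=O(\ep)(|y|+|\bar z|)$, while $p^*|y|=O(d)$ and $p^*=O(p)$.

\smallskip\noindent{\bf Step 3:} At a given time, let $\mathcal B$ and
$\mathcal E$ be the sums of $p_i^*B(m')$ and of $p_i^*E$ over the goods whose
current interval began at or after $T_1$. By Step 2 and~\eqref{eq:z},
$\av{\mathcal E}=O(\ep)\av{D+Z+U}$. Let
$X=(M/\kappa)\exp(\theta Y+V_1/H-\nu(T-T_1))$.

Multiply the first inequality in~\eqref{eq:Psi} by $p_i^*$ and by the value of
$W$ at the start of the interval, and sum by parts. The first Phase 2 interval
of each good begins by time $T_1+1$, with $\theta|m|\le\theta Y+V_1/H$. As
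$1/\theta\le1/\kappa$, the initial terms total $O(X)$. The variation of $W$
costs at most $\nu\int_IWp_i^*\Psi(m')\,dt$ on an interval $I$, and
$\nu\Psi\le\lambda B/16$. Therefore
\[
\bigl(\tfrac18-\tfrac1{16}\bigr)\av{\mathcal B}\le O(X)+O(\av{\mathcal E}).
\]
The intervals that begin before $T_1$ contribute at most
$\lambda\delta M\int_0^{T_1+1}e^{\nu(t-T)}dt=O(X)$ to $\av U$. So the second
inequality in~\eqref{eq:Psi} gives $\av U\le O(X)+O(\ep)\av{D+Z+U}$. Move the
term with $\av U$ to the left.
\end{proof}

\begin{lemma}\label{lem:ph2}
If the initial prices are $f$-bounded and the hypothesis of
Lemma~\ref{lem:short} always holds, then the market is $\eta$-settled after
\[
T_1+O\Bigl(\frac1\kappa\Bigl(\ln\frac{fR}{\kappa\eta}+\theta Y
+\frac{V_1}H\Bigr)\Bigr)\text{ days.}
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:price} applies for every $T$, because
$1+1/\theta\le2\lambda\delta/\kappa\le\ep\lambda/\nu$. Substitute
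Lemma~\ref{lem:stock} into it and use $Z\le3D$. As $\ep=c\mu$, the resulting
term $O(\ep)\av D$ can be absorbed into $\mu\av D$. Hence
\[
\frac{\av{D+Z+U}}\lambda=O\Bigl(\frac{fM}{\lambda\mu\kappa}\Bigr)
\exp\bigl(\theta Y+V_1/H-\nu(T-T_1)\bigr).
\]
Now apply Lemma~\ref{lem:point}, noting that $\kappa\le\lambda\mu$ and $H\ge1$.
\end{proof}

\subsection{Bounds on the Warehouse Sizes}

\begin{lemma}\label{lem:size}
At all times, $|v_i|\le\max\{V_1,H/4\}+2Y/\lambda+1$.
\end{lemma}

\begin{proof}
Suppose that $|m'|\ge Y+\lambda H/4$ in~\eqref{eq:m}. Then $v_i'$ has the sign
of $m'$ and $|v_i'|\ge H/4$. So $u_i$ has that sign too, and
$|u_i|\ge\delta/4\ge\err_i$. Hence $|m'|\le|m|$. By induction,
$|m|\le Y+\lambda\max\{V_1,H/4\}$ at every update in Phase 2, and there
$|v_i|\le(|m|+Y)/\lambda$. Since $dv_i/dt\le1$, the stock during an interval
lies between its final value minus $1$ and its initial value plus $1$.
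\end{proof}

\subsection{Condition Summary}\label{sec:summary}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $K$ from Lemma~\ref{lem:ph1a}; note that $K\ge1/\lambda\ge100$. Set
$r_0=2K^3$ and $\delta_0=1/(36K^2)$. Here $H=r/2$ and
$\delta=\kappa r/2\le\delta_0$.

Let $T_1=K\ln(1/\delta)$. Intervals that begin at or after $T_1$ have
$|\bar z_i|\le3K\delta$, so Phase 2 starts by time $T_1$. Up to time $T_1+1$
each stock moves by at most $K^2+K\delta(T_1+1)\le3K^2$. Thus we can take
$V_1=r/4+3K^2$ and $Y=K$. Then $\theta Y\le2K^2/r\le1/K\le\ep$, so the
hypothesis of Lemma~\ref{lem:short} holds.

Lemma~\ref{lem:size} gives $|v_i|\le r/4+6K^2<r/2$. The time bound follows from
Lemma~\ref{lem:ph2}, because $V_1\le H$ and both $T_1$ and $fR$ are at most
$K/\delta\le1/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:log}]
Here $\delta=\ep$, $\theta\gamma=\ep$ and $\lambda C^2=\delta/4$. By
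Lemma~\ref{lem:ph1b}, $x_i\le C$ from time $T_1=\lambda^{-1}\ln f$ on, so Phase
2 starts by then. By the same lemma, up to time $T_1+1$ each stock moves by at
most $C(T_1+1)+2f^\gamma/(\gamma\lambda)=O(f^\gamma/\lambda)$. Apply
Lemmas~\ref{lem:ph2} and~\ref{lem:size} with $V_1=V+O(f^\gamma/\lambda)$ and
$Y=5\gamma\ln(2fR)$. The stated bounds follow from
$1/\lambda=\Theta(\gamma^2/\mu)$, $H=\Theta(\gamma^3/\mu^2)$ and
$1/\kappa=\Theta(\gamma^3/\mu^3)$.
\end{proof}

\section{Markets with Mixtures of Substitutes and Complements}\label{sec:mixed}

With substitutes present, the bound on a single good in
Lemma~\ref{lem:spend}(a) is no longer available. An aggregate bound survives,
provided that the prices are moved in the right order.

\begin{lemma}\label{lem:mixed}
Suppose that condition (i) holds, and let
$\{i:y_i<0\}\subseteq\mathcal L\subseteq\{i:y_i\le0\}$. Then
\[
\sum_{i\in\mathcal L}\frac{p_i+p_i^*}2\,(1-x_i)\le aP-\frac N2.
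\]
\end{lemma}

\begin{proof}
First move from $p^*$ to $p\vee p^*$ along the path with prices
$p_j^*e^{(y_j-t)^+}$, where $t$ decreases to $0$. The goods being raised are
$J_t=\{j:y_j>t\}$. Let $L(t)=\sum_{i\notin J_t}(p_i^*-s_i)^+$, which is zero at
the start. When a good joins $J_t$, $L$ does not increase. At other times, by
(i), it grows at rate at most $a\sum_{j\in J_t}s_j$. Since the total spending
is fixed, this rate is at most $a\sum_{j\in J_t}p_j^*+aL$. By Gronwall's
inequality,
\[
L(0)\le\int_0^\infty ae^{at}\sum_{j\in J_t}p_j^*\,dt
=\sum_jp_j^*\bigl(e^{ay_j^+}-1\bigr)\le aP.
\]
Hence $\sum_{i\in\mathcal L}s_i(p\vee p^*)\ge\sum_{i\in\mathcal L}p_i^*-aP$.

Next move from $p\vee p^*$ to $p$ along the path with prices
$p_j^*e^{\max\{y_j,-t\}}$, where $t$ increases from $0$. Let
$\omega_i=(1+e^{\min\{\ell_i,t\}})/2$ for $i\in\mathcal L$, and $\omega_i=0$
otherwise. A good $j$ that is being lowered has $\ell_j>t$, so its weight is
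the largest. For such a good, (i) gives
\[
\sum_i\omega_i\frac{\partial s_i}{\partial\ln p_j}
=\sum_{i\ne j}(\omega_i-\omega_j)\frac{\partial s_i}{\partial\ln p_j}
\le a\omega_js_j.
\]
Therefore
$\frac d{dt}\sum_i\omega_is_i\ge\sum_{j:\ell_j>t}s_j(e^t/2-a\omega_j)\ge0$.
Comparing the two ends of the path gives
$\sum_{i\in\mathcal L}\frac12(p_i+p_i^*)x_i\ge\sum_{i\in\mathcal L}p_i^*-aP$.
Finally,
$\sum_{i\in\mathcal L}\frac12(p_i+p_i^*)=\sum_{i\in\mathcal L}p_i^*-N/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mixed}]
In this proof $\ep$ is a small number chosen at the end. The implied constants
may depend on the market and on $f$, but not on $\ep$.

\smallskip\noindent{\bf Step 1:} We find a locally Lipschitz function $\Phi(y)$
with compact sublevel sets such that, on each compact set,
$\Phi(y)=\Theta(\|y\|)$ and the one-sided derivative of $\Phi$ in the direction
$(x_i-1)_i$ is at most $-\Omega(\|y\|)$.

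In case (i), let $\Phi$ be $\phi$ with $\theta=0$ and $\mu=1-2a$. Apply
Lemma~\ref{lem:mixed}, including a good with $y_i=0$ in $\mathcal L$ when
$x_i<1$. The derivative is at most $aP-N/2+c_1(N-P)=-\frac\mu4(P+N)$. The other
properties follow from~\eqref{eq:phi} and $\psi(\ell)\ge\ell/2$.

In case (ii), let $\Phi=(\sum_ip_i^*(e^{y_i}-1-y_i))^{1/2}$. For $y\ne0$ the
derivative is $\sum_i(p_i-p_i^*)(x_i-1)/(2\Phi)$. Integrating the Jacobian
along the segment from $p^*$ to $p$ shows that the numerator is at most
$-\Omega(\|y\|^2)$.

\smallskip\noindent{\bf Step 2:} We confine the prices. Let $\Phi_1$ exceed the
maximum of $\Phi$ over $f$-bounded prices. Choose $Y$ so that
$\Phi(y)\le\Phi_1$ implies $\|y\|_\infty\le Y-1$. Let $C-2$ be the largest
demand on the cube $\|y\|_\infty\le Y$. Set $\lambda=\ep/(4C^2)$,
$H=1/(\lambda\ep)$ and $\kappa=\lambda\ep^2$, so that $\delta=\theta=\ep$.

Let $q_i(t)$ be the continuous function that agrees with $y_i$ at the start of
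each interval of good $i$, and for which $dq_i/dt-\lambda(x_i-1)$ is constant
on each interval. Suppose that $\Phi(q)\le\Phi_1$ up to time $t$. Then
$\|y\|_\infty\le Y-1$ up to time $t$. As the updates are truncated,
$\|y\|_\infty\le Y$ for one more day. So the intervals meeting $[0,t]$ have
$|\bar z_i|\le C$, and on them $dq_i/dt=\lambda(x_i-1-u_i-\err_i)$, with
$\err_i$ as in~\eqref{eq:m}. The demands are Lipschitz on the cube. So, almost
everywhere up to time $t$,
\begin{equation}\label{eq:q}
\frac1\lambda\frac d{dt}\Phi(q)\le-\Omega(\|q\|)
+O\Bigl(\|q-y\|+U+\lambda\sum_i\bar z_i^2\Bigr).
\end{equation}
The last term is $O(\ep)$. For small $\ep$, then, $\Phi(q)$ decreases whenever
it is close to $\Phi_1$, and it never reaches $\Phi_1$. Thus~\eqref{eq:q}
always holds, and Phase 2 starts at time $T_1=0$, with $V_1=V+C$.

\smallskip\noindent{\bf Step 3:} We prove convergence. By~\eqref{eq:z},
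$\|q-y\|$ at time $t$ is $O(\lambda)$ times the integral of $Z+U$ over the
times within one day of $t$. Using~\eqref{eq:z} also for the terms
$\lambda\bar z_i^2\le\ep|\bar z_i|$, we get
\[
\av{\,\|q-y\|+\lambda{\textstyle\sum_i}\bar z_i^2\,}=O(\ep)\av{Z+U}.
\]
On the cube, $Z=O(D)$ and $D=O(\|q\|+\|q-y\|)$. Multiply~\eqref{eq:q} by
$\lambda W$, with $\nu=\kappa/32$, and integrate by parts. The left side is at
least $-O(e^{-\nu T})-O(\ep)\av{\|q\|}$. For small $\ep$ it follows that
$\av{D+Z}=O(e^{-\nu T}+\av U)$.

The proofs of Lemmas~\ref{lem:point}, \ref{lem:stock} and~\ref{lem:size} did
not use complementarity. With Lemma~\ref{lem:stock}, and $\ep$ small enough, we
obtain $\av{D+Z+U}=O(1/\kappa)\,e^{V/H-\nu T}$. Now Lemma~\ref{lem:point} gives
the time bound, and Lemma~\ref{lem:size} gives the bound on the stocks.
\end{proof}

\appendix

\section{The Threshold Is Exact}

The examples are mostly built from the following kind of buyer, for whom the
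two goods are complementary.

\begin{lemma}\label{lem:buyer}
Let $S$ be a smooth function on $(0,\infty)$ with values in a compact
subinterval of $(0,b)$, and suppose that $0\le pS'(p)<S(p)$. There is a
strictly concave utility for two goods under which a buyer with budget $b$
spends $S(p_1)$ on the first good and $b-S(p_1)$ on the second. Its income
elasticities are at most $1+\sup_ppS'(p)/(b-S(p))$.
\end{lemma}

\begin{proof}
The map $p\mapsto S(p)/p$ is a decreasing bijection of $(0,\infty)$. Define $F$
by $F'(S(p)/p)=p/(b-S(p))$. Then $F'$ is positive and strictly decreasing, and
the stated purchases satisfy the first order conditions for $F(x_1)+\ln x_2$.
With budget $tb$ the demands are $tS(p_1/t)/p_1$ and $t(b-S(p_1/t))/p_2$.
Differentiating in $t$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(a)]
As in Scarf's example~\cite{Scarf}, the buyers form a cycle. Choose
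$a\in(0.5,0.6)$ with $1-a>\alpha$, and an odd $n$ with $a\cos(\pi/n)>1-a$.
Choose $S$ with $S(1)=2/3$, $S'(1)=a$ and $0\le pS'\le a$, and with $S'$
vanishing outside a small neighborhood of $1$. Buyer $i$ has budget $1$. It
spends $S(p_i)$ on good $i$ and the rest on good $i+1$, with indices taken
modulo $n$. Thus
\[
s_i=1+S(p_i)-S(p_{i-1}).
\]
If the neighborhood is small enough, then $S'<1$, the price elasticities are at
least $\alpha$, and Lemma~\ref{lem:buyer} applies and gives $\gamma=3$.

The prices $p_i=1$ form an equilibrium. At any equilibrium,
$p_i-S(p_i)=1-S(p_{i-1})$. So if $p_i\ne1$, then $p_{i-1}-1$ has the opposite
sign to $p_i-1$. This is impossible around an odd cycle, and so the equilibrium
is unique.

To first order, $1-x_i=(1-a)y_i+ay_{i-1}$. This circulant matrix has an
eigenvalue $\zeta$ with real part $1-a-a\cos(\pi/n)<0$. On the corresponding
mode, the linearized daily map is
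\[
v'=v+\zeta y,\qquad y'=(1-\lambda\zeta)y-\lambda\kappa v'.
\]
Its determinant $1-\lambda\zeta$ has modulus greater than $1$, so it has an
eigenvalue outside the unit circle.

We finish with a standard argument (see, e.g.,~\cite{LSJR}). The daily map is
the shear $(p,v)\mapsto(p,v')$ followed by a map in which each $p_i'$ is either
$(1+\lambda C)p_i$ or $(1-\lambda-\lambda u_i)p_i+\lambda s_i$. The Jacobian of
the latter with respect to $p$ is block triangular, and its block for the
untruncated goods is strictly diagonally dominant by columns. So the daily map
consists of finitely many smooth pieces with non-singular Jacobians, and
preimages of null sets are null. Near $(p^*,0)$ it is a local diffeomorphism.

The center-stable manifold theorem~\cite[Theorem~III.7]{Shub} says that the
orbits of a smooth local diffeomorphism that stay close enough to a fixed point
lie in an embedded $C^1$ disc. The dimension of the disc is the number of
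eigenvalues of modulus at most $1$. Here the disc is a null set. So the initial
states whose orbits converge to $(p^*,0)$ form a null set. Finally, if
$p\to p^*$, then $\bar z_i\to0$ and $x_i\to1$, so $u_i\to0$ and $v\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(b)]
There are two goods and one buyer, with budget $2$. Let $\zeta=\ln(p_1/p_2)$.
The buyer spends $e^{-|\zeta|/2}$ on the cheaper good and the rest on the
other. Then $ds_1/d\zeta=\frac12\min\{s_1,s_2\}$, so the goods are
complementary and $\alpha=1/2$. The share $\vartheta=s_1/2$ satisfies
$d\vartheta/d\zeta\le\vartheta(1-\vartheta)$. This says that the unit cost
function $p_2\exp\int_0^\zeta\vartheta$ is concave. So the demand comes from a
concave homogeneous utility, and $\gamma=1$.

For $\zeta\ge0$ we have $x_1/x_2=1-(1-e^{-\zeta/2})^2$, and symmetrically for
$\zeta\le0$. So $(1,1)$ is the only equilibrium, and $x_1-x_2=O(\zeta^2)$ near
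it. Let $w=v_1-v_2$. Near $(p^*,0)$, one day has the effect
\[
w'=w-(x_1-x_2),\qquad\zeta'=\zeta+\lambda(1+o(1))(x_1-x_2-\kappa w').
\]
That is, it multiplies the vector $(\zeta,w)$ by a matrix $J+o(1)$, where $J$
has both eigenvalues equal to $1$, and $o(1)$ tends to $0$ as the state
approaches $(p^*,0)$.

Suppose that a number $K$ as in the statement exists. An orbit that starts
close enough to $(p^*,0)$ then stays as close as we wish, by continuity for the
first days and by the assumed bound afterwards. So $J+o(1)$ stays invertible,
and a non-zero vector $(\zeta,w)$ stays non-zero. The orbit converges and
$J^{-1}$ has spectral radius $1$, so $\|(\zeta,w)\|\ge e^{-o(t)}$ on day $t$.
But the assumed bound gives $\|(\zeta,w)\|=O(e^{-t/K})$, a contradiction.
\end{proof}

\section{Lower Bounds on the Warehouse Sizes}

\begin{proof}[Proof of Theorem~\ref{th:size}]
{\bf The market.} Let $n\ge3$ be odd, and let $Y_0=Y_1$ be large in terms of
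$C$. For $k\ge1$, put $Y_{k+1}=\frac45Y_k$ if $k$ is odd and
$Y_{k+1}=\frac32Y_k$ if $k$ is even. Then $Y_{k+2}=\frac65Y_k$ and
$\sum_{1\le j<k}Y_j\le13Y_k$.

Choose smooth functions $G_k$ with $0\le G_k'\le21$ and $|G_k|\le21Y_k$. For
odd $k$ we require that $G_k(y)=0$ for $y\le1$ and that $G_k(y)\ge20y$ for
$Y_k/10\le y\le Y_k$. For even $k\ge2$ we require the same of $-G_k(-y)$. Let
$G_0=0$. Define
\[
\pi_1=1,\qquad b_k=\pi_ke^{-22Y_{k-1}},\qquad\pi_{k+1}=b_ke^{-22Y_k}.
\]
In this proof $y_k$ means $\ln(p_k/\pi_k)$.

Buyer $0$ spends $o_0=1$ on good $1$. For $1\le k<n$, buyer $k$ has budget
$b_k$. It spends $o_k=\pi_{k+1}e^{-G_k(y_k)}$ on good $k+1$ and the rest on
good $k$. We have $o_k\le e^{-Y_k}b_k$ and $b_k\le e^{-Y_{k-1}}o_{k-1}$. So
Lemma~\ref{lem:buyer} applies and gives $\gamma=22$. The price elasticity of
good $k$ is at least $1-21e^{-Y_k}\ge0.99$, and
\begin{equation}\label{eq:chain}
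1\le x_k\exp\bigl(y_k+G_{k-1}(y_{k-1})\bigr)\le1.01.
\end{equation}
By induction on $k$, the equilibrium has $0\le y_k\le0.01$. Hence
$\ln R=\Theta(Y_n)$.

\smallskip\noindent{\bf The dynamics.} Start with $y_1=Y_1$ and all other
$y_k=0$. In one day, $y_k$ falls by at most $1.02\lambda$ and rises by at most
$C\lambda$. It falls by at least $0.97\lambda$ if $x_k\le0.02$, and it rises by
at least $0.99C\lambda$ if $x_k\ge C+2$. By~\eqref{eq:chain} and the signs of
the $G_k$, we always have $y_k\le1$ for even $k$ and $y_k\ge-1$ for odd $k$.

We claim that there are days $t_k$, with $t_1=0$ and
$t_{k+1}\le t_k+Y_k/\lambda$, on which $y_k\ge Y_k$ for odd $k$ and
$y_k\le-Y_k$ for even $k$. As $Y_1$ is large, rounding to whole days does not
affect the estimates below.

\emph{Case 1: $k$ is odd.} For $0.88Y_k/\lambda$ days after $t_k$ we have
$y_k\ge Y_k/10$, and so $G_k\ge2Y_k$. On these days, as long as
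$y_{k+1}>-\frac45Y_k$, \eqref{eq:chain} gives $x_{k+1}\le0.02$. Since
$0.88\cdot0.97>\frac45$, $y_{k+1}$ reaches $-Y_{k+1}$.

\emph{Case 2: $k$ is even.} We have $y_k\le-Y_k/10$ from $0.88Y_k/\lambda$ days
before $t_k$ until $0.88Y_k/(C\lambda)$ days after it. This period begins after
day $0$, because $y_k$ starts at $0$. On these days, as long as
$y_{k+1}<\frac32Y_k$, \eqref{eq:chain} gives $x_{k+1}\ge e^{Y_k/2}\ge C+2$.
Since $0.99\cdot0.88\,(C+1)>\frac32$, $y_{k+1}$ reaches $Y_{k+1}$.

This proves the claim, and it shows that $\lambda t_k\le13Y_k$.

\smallskip\noindent{\bf The bounds.} The prices are not $2$-bounded on day
$t_{n-1}$, and $t_{n-1}\ge Y_{n-1}/(1.02\lambda)$. This gives the bound on the
time.

Let $k=n-2$. For $0.1Y_k/\lambda$ days after $t_k$ we have $y_k\ge0.89Y_k$, and
so $G_k\ge17Y_k$. On these days $y_{k+1}\ge-14Y_k$, by the bound on its daily
fall. Hence $x_{k+1}\le1/2$, and the stock of good $k+1$ grows by
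$\Omega(Y_k/\lambda)=\Omega(\lambda^{-1}\ln R)$.

Finally, suppose that $C=1$. On day $t_{n-1}$ we have
$y_n\le\lambda t_{n-1}\le13Y_{n-1}$ and $G_{n-1}\le-20Y_{n-1}$. So the demand
for good $n$ on that day is at least $e^{7Y_{n-1}}=R^{\Omega(1)}$.
\end{proof}

\end{document}
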